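# Distinct Curie and Glass Transitions in the Transverse Ising Ferroglass: the Exact Ferromagnetic Boundary at Infinite Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the onset of ferromagnetism in the infinite-range Ising spin glass with mean exchange $J_0$, disorder $J$ and transverse field $\Gamma$. Thermal and quantum fluctuations are treated rigorously for all $T>0$ and all $\Gamma$. The system is ferromagnetic if and only if $J_0>\max(J,1/\chi_*)$, where $\chi_*(T,\Gamma)$ is a self-consistent one-spin susceptibility, and the transition is always continuous. The boundary between the quantum spin glass and the ferroglass is therefore the plane $J_0=J$, independent of both $T$ and $\Gamma$. For every $J_0>J$, a ferromagnet without glassy order separates the Curie transition from the glass transition.

&nbsp;

In LiHo$_x$Y$_{1-x}$F$_4$ a transverse field weakens ferromagnetic order and glassy freezing at the same time [1]. Kao *et al.* [2] proposed that the two set in at different temperatures, $T_g<T_c$. Their evidence came from susceptibility data and from iterating lattice mean field equations without reaction terms. For classical spins with infinite-range couplings the corresponding phase diagram is an old prediction [3]. Its ferromagnetic boundary was recently proved by Pei [4], building on work of Chen, Dey and Kang, and Lopatto [5]. Much less is established for $\Gamma\neq0$. Gauge inequalities bound the ferromagnetic region from one side [6]. Without ferromagnetic bias, glassy order is known at low $T$ and small $\Gamma$, and is excluded for $T>J$ [7] and for $\Gamma>4J\tanh(\Gamma/T)$ [8].

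Our aim is to settle the question of Ref. [2] for the infinite-range quantum model. We find its entire ferromagnetic boundary at $T>0$, show that a ferroglass exists, and prove that $T_g<T_c$. The central step is that the equilibrium susceptibility equals $1/J$ throughout the quantum glass. The classical proofs of this identity [4,5] concern the one-spin free energy $\log\cosh x$. At $\Gamma\ne0$ that function is not known explicitly, and our proof uses only the concavity of the one-spin magnetization curve.

The analysis rests on Parisi's theory. Manai and Warzel [9] proved an operator-valued Parisi formula for the quantum model. They reduced it to scalar overlaps assuming time-translation invariance of the self-overlap, and located the glass transition of a modified, self-overlap-corrected model. We derive the invariance that we need for the unmodified model, at the end of the paper.

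The Hamiltonian, in terms of Pauli matrices, is

$$H=-\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j-h\sum_i\sigma_i^z-\Gamma\sum_i\sigma^x_i .\tag{1}$$

The $J_{ij}$ are independent Gaussians with mean $J_0/N\ge0$ and variance $J^2/N$. We set $J=1$ and $\beta=1/T$, and write $\mathcal M=N^{-1}\sum_i\sigma_i^z$.

A single spin is a periodic path $\sigma(t)=\pm1$ on $[0,\beta]$, with a measure $\mathcal D\sigma$ that gives weight $\Gamma\,dt$ to each flip. Put $M=\int\sigma(t)dt$, and let $\langle\cdot\rangle_{C,x}$ be the average associated with

$$Z_C(x)=\int\mathcal D\sigma\,\exp\Big[xM+\tfrac12\iint C(t,s)\sigma(t)\sigma(s)\,dt\,ds\Big].\tag{2}$$

When $C$ depends only on $t-s$, let $G_{C,x}(t)=\langle\sigma(0)\sigma(t)\rangle_{C,x}-\langle\sigma(0)\rangle_{C,x}^2$. For $C\geq0$ pointwise, Eq. (2) is a Trotter limit of Ising ferromagnets. The Griffiths and Griffiths–Hurst–Sherman (GHS) inequalities [10] then show that $0\le G_{C,x}\le G_{C,0}$, that $G_{C,0}$ increases with $C$, and that $\partial_x^3\log Z_C\le0$ for $x\ge0$. Thus the iteration $C_0=0$, $C_{n+1}=G_{C_n,0}$ increases to the smallest nonnegative solution $C_*$ of the Bray–Moore equation $C=G_{C,0}$ [11]. We define

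$$\chi_*=\int_0^\beta C_*(t)\,dt,\qquad \bar\chi=\min(\chi_*,1).\tag{3}$$

Let $p(h)=\lim N^{-1}E\log\mathrm{Tr}\,e^{-\beta H}$ at $J_0=0$. Since $\|[H,\mathcal M]\|\le2\Gamma$ for every sample, Bogoliubov's approximating Hamiltonian theorem [12] gives the corresponding limit at bias $J_0>0$ and zero applied field:

$$\tilde p(J_0)=\max_{h\ge0}\big[p(h)-\beta h^2/2J_0\big].\tag{4}$$

The order parameters are a symmetric kernel $K$ and a probability measure $\mu$ on $[0,1]$. Write $\mu(q)=\mu([0,q])$ and $Q=\max\operatorname{supp}\mu$, and let

$$\partial_qu+\tfrac12\big[u_{xx}+\mu(q)u_x^2\big]=0,\qquad u(1,x)=\log Z_{K-1}(x),\tag{5}$$

$$\mathcal P(K,\mu,h)=u(0,h)-\tfrac14\|K\|^2+\tfrac14\beta^2\!\int q^2d\mu .\tag{6}$$

The norm is that of $L^2([0,\beta]^2)$. Note that $u(Q,x)=\log Z_{K-Q}(x)$. With $m=Tu_x$, $\chi=Tu_{xx}$ and a Brownian motion $B$, the local field obeys

$$dX_q=\beta\mu(q)\,m(q,X_q)\,dq+dB_q,\qquad X_0=h.\tag{7}$$

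We call $(K,\mu)$ a *solution* if $K$ depends only on $t-s$, $\mu$ minimizes $\mathcal P(K,\cdot,h)$, and

$$C\equiv K-Q\ge0,\qquad K(t)=E\langle\sigma(0)\sigma(t)\rangle_{C,X_Q}.\tag{8}$$

It is an *equilibrium solution* if, in addition, $\mathcal P=p(h)$ and $\beta m(0,h)$ is a subgradient of $p$ at $h$. We construct one for every $(T,\Gamma,h)$, with $K$ a limiting self-overlap and $\mu$ a limiting overlap distribution.

An *equilibrium state* of the biased model is a maximizer $h$ of Eq. (4), with $h=0$ if $J_0=0$, together with an equilibrium solution at that $h$. Maximality gives $h=J_0m(0,h)$, and $m(0,h)$ is the spontaneous magnetization. The state is *glassy* if $\mu$ is not a single atom, that is, if replica symmetry is broken.

We can now state the phase diagram. For all $T>0$ and $\Gamma\ge0$:

**(i)** *The function $\bar\chi(T,\Gamma)$ is continuous. For $h\neq0$ one has $p(h)-p(0)<\beta\bar\chi h^2/2$, and the ratio of the two sides tends to one as $h\to0$.*

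**(ii)** *In zero applied field, $\liminf_NE\langle\mathcal M^2\rangle>0$ if*

$$J_0>\max(1,1/\chi_*),\tag{9}$$

*and $E\langle\mathcal M^2\rangle\to0$ otherwise. The spontaneous magnetization vanishes continuously at this boundary.*

**(iii)** *If $\chi_*<1$, no equilibrium state is glassy, whatever the value of $J_0$.*

**(iv)** *If $\chi_*>1$, there is $\epsilon>0$ such that all equilibrium states are glassy for $J_0<1+\epsilon$. Also, for any $J_0>1$ and any sufficiently low $T$, all equilibrium states are ferromagnetic and glassy when $\Gamma$ is small enough.*

For $J_0>1$ the Curie surface is thus $\chi_*=1/J_0$, while glassiness requires $\chi_*\ge1$. Every continuous path in the $(T,\Gamma)$ plane from the paramagnet to a glassy state crosses the open region $1/J_0<\bar\chi<1$, which is ferromagnetic and not glassy. At fixed $\Gamma$, let $T_g$ and $T_c$ be the suprema of the glassy and the ferromagnetic temperatures. Since $\chi_*\le\beta$, both are finite, and $T_g<T_c$ whenever a glassy state exists.

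We begin the proof with properties shared by all solutions. Equation (5) is the usual Parisi equation for a bounded spin $M$. Its solution is even and strictly convex in $x$, with bounded $x$-derivatives that depend continuously on the data [13]. Let $\Theta(q)=E\,m(q,X_q)^2$. Itô's formula gives $dm=\chi\,dB$ and $d\chi=-\beta\mu\chi^2dq+\chi_xdB$, so

$$\Theta'=E\chi^2,\qquad\Theta''=E[\chi_x^2-2\beta\mu\chi^3],\tag{10}$$

the latter on intervals where $\mu(q)$ is constant. The first variation of $\mathcal P$ in $\mu$ is $\frac12\beta^2\int W\,d(\delta\mu)$, with $W(q)=\int_q^1[\Theta(s)-s]ds$ [13]. A minimizer is therefore carried by the minima of $W$. Since $\Theta(0)\ge0$ and $\Theta(1)<1$,

$$\Theta(q)=q,\qquad E\chi(q,X_q)^2\le1\qquad\text{on }\operatorname{supp}\mu,\tag{11}$$

with equality at accumulation points of the support. Equation (8) then gives

$$C=E\,G_{C,X_Q},\qquad \int C=E\chi(Q,X_Q)\le1.\tag{12}$$

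The odd function $w=\chi_x$ solves $\partial_qw+\frac12w_{xx}+\beta\mu(mw_x+3\chi w)=0$. The GHS inequality at $q=Q$ and the maximum principle on $x>0$ yield

$$\chi_x(q,x)\le0\qquad(x\ge0,\ q\le Q).\tag{13}$$

Solutions form a compact set when $(T,\Gamma,h)$ ranges over a compact set. Indeed, Griffiths' comparison with the free spin gives $|K(t)-K(s)|\le1-K(t-s)\le2\Gamma|t-s|$. Minimality and the bound $K\ge Q$ survive limits. So does self-consistency, since its right side also equals $E\langle\sigma(0)\sigma(t)\rangle_{K-1,X_1}$.

Consider first the region $\chi_*<1$. We need an inequality of Simon–Lieb type [14]. For $C',D\ge0$ and any $x$,

$$G_{C'+D,x}\le G_{C',0}+G_{C',0}*D*G_{C'+D,x},\tag{14}$$

where $*$ is convolution in time. It suffices to prove this for a finite Ising ferromagnet with two sets of parallel bonds, $C'$ (including the Trotter bonds) and $D$.

Take $x=0$. Let $Z'^{A}$ and $Z^A$ be the sums over random currents with sources $A$, for currents $n'$ on the $C'$ bonds and $n$ on all bonds. The switching lemma [15] transfers two sources between $n$ and $n'$ on the event that they are joined by $C'$ bonds with $n+n'>0$. Hence $Z'^{\emptyset}Z^{ij}-Z'^{ij}Z^\emptyset$ is the weight of pairs with sources $(\emptyset,ij)$ in which the $C'$ cluster of $i$ misses $j$. By parity, some $D$ bond $kl$ with $k$ in that cluster carries odd $n$. Lowering this current by one extracts a factor of at most $D_{kl}$. Switching $i,k$ then bounds the weight by $\sum_{k,l}Z'^{ik}D_{kl}Z^{lj}$, as required.

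For $x\ne0$, represent the field by a ghost spin and condition on its cluster in the doubled current. This writes $G_{C'+D,x}(i,j)$ as an average of zero-field correlations in the complement of that cluster, with a law independent of $i,j$ [15]. We apply the zero-field inequality in the complement, bound its $C'$ correlations by $G_{C',0}$, and average. This proves Eq. (14).

Now take any solution, at any $h$, and set $C'=\min(C,C_*)$ and $D=C-C'$. Averaging Eq. (14) over $X_Q$ gives $D\le C_**D*C$. By Eq. (12), $\int D\le\chi_*\int D$, so $D=0$. Therefore

$$C\le C_*,\qquad \chi(Q,x)\le\chi_*<1\quad\text{for all }x.\tag{15}$$

By Eq. (11), $Q$ is then isolated in the support. Suppose that the support has a next lower point $q'=Q-\delta$. Given $X_{q'}=x$, the density of $X_Q$ is proportional to $\exp[\mu(q')u(Q,y)-(y-x)^2/2\delta]$. Put $m_Q=m(Q,X_Q)$. Differentiating $m(q',x)=E[m_Q|x]$ gives $\mathrm{Cov}(m_Q,X_Q|x)=\delta\,\chi(q',x)$. The slope of $m(Q,\cdot)$ lies in $[0,\chi_*]$, so

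$$\delta=\Theta(Q)-\Theta(q')=E\,\mathrm{Var}(m_Q|X_{q'})\le\chi_*\,\delta\,E\chi(q',X_{q'})\le\chi_*\delta .$$

This is impossible. Thus $\mu$ is a single atom, which proves (iii).

We turn next to the zero-field susceptibility of the glass. *For every solution at $h=0$, the origin belongs to the support of $\mu$. If $\mu\ne\delta_0$ it is not isolated there, and hence $\chi(0,0)=1$.*

If the lowest point of the support were $q_1>0$, Eq. (10) would make $\Theta$ strictly convex on $[0,q_1]$. Then $\Theta(q)<q$ inside this interval, giving $W(0)<W(q_1)$, a contradiction. It remains to exclude an atom of mass $a>0$ at the origin followed by a gap $(0,q_1)$, with $q_1$ in the support.

Suppose there is such a gap, and put $g(q)=\Theta(q)/q$. Equation (11) and $W(0)=W(q_1)$ give

$$g(0)=\chi(0,0)^2\le1,\qquad g(q_1)=1,\qquad\int_0^{q_1}q\,[g(q)-1]\,dq=0.\tag{16}$$

Since $\Theta''(0)=-2a\beta\chi(0,0)^3<0$, we have $g<1$ at small $q>0$. So $g$ has an interior maximum at some $q_2<q_1$, where $g>1$, $\Theta'=g$ and $\Theta''\le0$.

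For $0<q\le q_1$, the variable $y=X_q/\sqrt q$ has density $\rho\propto e^{F(y)-y^2/2}$, with $F(y)=a\,u(q,\sqrt q\,y)$. Let $\psi=F'$, $A=F''$ and $k=\psi/y$. By Eq. (13), $A$ and $k$ are positive and nonincreasing in $|y|$. Write $v=Ey^2$, and let $L$ be the relative entropy of $\rho$ with respect to the standard Gaussian. With $\kappa=a\beta q$,

$$\begin{gathered}c\equiv v-1=\kappa\sqrt{g(0)},\qquad I\equiv E\psi^2=\kappa^2g(q),\qquad S\equiv EA^2=\kappa^2\Theta'(q),\\ E[A'^2-2A^3]=\kappa^2q\,\Theta''(q),\qquad L=\tfrac12(a\beta)^2\int_0^q\Theta .\end{gathered}\tag{17}$$

The first identity follows by twice differentiating $e^{au(0,x)}=Ee^{au(q,x+B_q)}$. The last is Girsanov's formula. The others follow from the definitions and Eq. (10). Integration by parts gives

$$E[yf]=E[f'+\psi f],\qquad\text{so that}\qquad c=E[y\psi]=EA+I.\tag{18}$$

We reach a contradiction in three steps. The first bounds $c$, using the endpoint $q_1$. There Eqs. (16) and (17) give $4L=I\ge c^2$, and Eq. (18) gives $c<1$.

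Compare $\rho$ with $\rho_b\propto e^{b|y|-y^2/2}$, where $b>0$ is chosen to give the same variance. On $y>0$ the function $\log(\rho/\rho_b)$ is convex. Equality of the masses and variances forces at least two crossings, so $\rho-\rho_b$ has the sign pattern $+,-,+$. Subtracting the chord through the two crossings shows that $\int f\rho\le\int f\rho_b$ whenever $f$ is concave as a function of $y^2$. Both $|y|$ and $F$ have this property. The variational formula for relative entropy now gives

$$L=\int F\rho-\log\int e^F\phi\ \le\ \int F\rho_b-\log\int e^F\phi\ \le\ L_b,$$

where $\phi$ is the standard normal density and $L_b$ is the relative entropy of $\rho_b$.

Let $\Phi$ be the normal distribution function. Under $\rho_b$, $|y|$ has mean $r=b+\phi(b)/\Phi(b)$ and variance $V=dr/db=1+c-r^2$. Moreover $c=br$ and $L_b=c-b^2/2-\log[2\Phi(b)]$. The function $\Delta(b)=c^2-4L_b$ obeys

$$\Delta(0)=0,\qquad\Delta'=2b\,[r^2-(2-c)V]=2b(3-c)\Big[r^2-1+\frac{(1-c)^2}{3-c}\Big].$$

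At a zero of the last bracket, $d(r^2)/dc=2r^2V/(r^2+cV)=r^2\ge2/\pi$. The fraction has $c$-derivative at least $-5/9$ for $0\le c\le1$. Since $2/\pi>5/9$, the bracket can only cross zero upward in this range.

At $b=0.26$ we have $\phi=0.385683$ and $\Phi=0.602568$. These give $c=0.23402$ and $\log2\Phi=0.18659$, so $c^2>0.0547$ and $4L_b<0.0546$. Therefore $\Delta>0$ whenever $b\ge0.26$ and $c\le1$. But $\Delta\le c^2-4L\le0$ at $q_1$, so $b<0.26$ there.

Since $c$ increases with $q$ and with $b$, we also have $b<0.26$ at $q_2$. From now on we work at $q_2$. The same comparison gives $\rho(0)\ge\rho_b(0)$ and $E|y|\le r$, so

$$c<0.235,\qquad\tau\equiv\frac{E|y|}{2\rho(0)}\le1+\frac{b\,\Phi(b)}{\phi(b)}<\frac32.\tag{19}$$

The conditions for a maximum of $g$ read

$$S=I\ge c^2,\qquad EA'^2\le2EA^3.\tag{20}$$

The second step bounds $A_0=A(0)$ from below. For a probability density $\nu$ and an increasing function $\gamma$ of mean zero,

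$$\mathrm{Var}_\nu f\le\int\frac{f'(y)^2}{\gamma'(y)}\Big[\int_y^\infty\gamma\,\nu\Big]dy.\tag{21}$$

This standard bound follows by averaging $[f(y)-f(z)]^2\le[\gamma(y)-\gamma(z)]\int_z^yf'^2/\gamma'$.

Take $\nu=2y^2\rho/v$ on $y>0$ and $\gamma=y^2-E_\nu y^2$. Put $\alpha=E_\nu k=c/v$, so that $1/v=1-\alpha$. From $(y\nu)'=[3-y^2(1-k)]\nu$ we obtain

$$v\,y\,\nu(y)-\int_y^\infty\gamma\,\nu=\int_y^\infty\big\{vz^2[\alpha-k(z)]-d\big\}\nu(z)\,dz,\qquad d=3v-E_\nu y^2 .$$

The left side vanishes at $y=0$. Hence $d=v\,\mathrm{Cov}_\nu(y^2,-k)\ge0$, and the integrand changes sign only from negative to positive. The expression is therefore nonnegative, and Eq. (21) gives $V_k\equiv\mathrm{Var}_\nu k\le\frac v2E_\nu k'^2$.

Equation (18) with $f=yk^2$ shows that $S-I=vE_\nu[k'^2-k^3]$, which vanishes by Eq. (20). Also $V_k=I/v-\alpha^2\ge v\alpha^3$. Using $k\le A_0$, we find

$$2(1-\alpha)V_k\le E_\nu k^3=\alpha^3+3\alpha V_k+E_\nu(k-\alpha)^3\le(1+\alpha+A_0)V_k .$$

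Thus, by Eq. (19),

$$A_0\ge1-3\alpha>0.42.\tag{22}$$

The third step shows that $A_0$ cannot be this large. The function

$$\tau\rho(y)-\int_y^\infty z\rho\,dz=\int_y^\infty z\,[\tau(1-k)-1]\,\rho\,dz$$

vanishes at the origin, and its integrand again changes sign only from negative to positive. It is therefore nonnegative. Apply Eq. (21), with density $\rho$ and $\gamma=y$, to the odd extension of $A_0-A$. With Eqs. (19) and (20) this gives

$$E(A_0-A)^2\le\tfrac32EA'^2\le3EA^3\le3A_0S.$$

Substituting $EA=c-S$ yields

$$A_0^2-2A_0c+S(1-A_0)\le0.\tag{23}$$

If $A_0\ge1$, then $S<c$ makes the left side at least $A_0(A_0-3c)>0$. If $A_0<1$, then $S\ge c^2$ turns Eq. (23) into $(A_0-c)^2\le A_0c^2$. This requires $c\ge A_0/(1+\sqrt{A_0})>0.25$, contrary to Eq. (19). The gap is excluded.

We now assemble the phase diagram. *Every zero-field solution has $\chi(0,0)=\bar\chi$.* If $\chi_*<1$, then $\mu=\delta_0$ and $C=G_{C,0}$, so Eq. (15) and minimality give $C=C_*$. If $\chi_*\ge1$ and $\mu\ne\delta_0$, we have just shown that $\chi(0,0)=1$. If $\chi_*\ge1$ and $\mu=\delta_0$, minimality and Eq. (12) give $\chi_*\le\int C=\chi(0,0)\le1$. This last case can occur only at $\chi_*=1$. By compactness, $\bar\chi$ is continuous and $m(0,h)/h\to\bar\chi$ along any solutions with $h\to0$.

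*Every solution at $h>0$ has $m(0,h)<\bar\chi h$.* Here $\Theta(0)>0$, so $q_0=\min\operatorname{supp}\mu$ is positive. The field $X=X_{q_0}$ is Gaussian with mean $h$ and variance $q_0$. If $\chi_*<1$, then $q_0=Q$, and Eq. (15) gives

$$m(0,h)=\int_0^hE\chi(Q,x+B_Q)\,dx<\chi_*h.$$

The inequality is strict because $m$ is bounded. For the other case we use a one-spin form of the gauge argument [6]. Every odd $f$ satisfies $Ef(X)=E[f(X)\tanh(hX/q_0)]$. Hence, by Eq. (11),

$$m(0,h)^2\le q_0\,E\tanh^2(hX/q_0)=q_0\,E\tanh(hX/q_0)<h^2.$$

Integrating these subgradients of $p$ proves (i).

By (i), $h=0$ is the only maximizer in Eq. (4) when $J_0\bar\chi\le1$, while $\tilde p(J_0)>p(0)$ when $J_0\bar\chi>1$. At finite $N$, $N^{-1}E\log\mathrm{Tr}\,e^{-\beta H}$ is convex in $J_0$, with derivative $\frac12\beta E\langle\mathcal M^2\rangle+O(1/N)$. This gives long-range order for $J_0\bar\chi>1$. Near any point with $J_0\bar\chi\le1$, all maximizers tend to zero by continuity of $p$. The magnetization is thus continuous there, and the right derivative of $\tilde p$ vanishes. This proves (ii).

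For $\chi_*>1$ no zero-field solution is a single atom. By compactness the same holds at small $h$, and hence for $J_0<1+\epsilon$.

Next fix $J_0>1$ and take $\Gamma=0$, where $\chi_*=\beta$. A solution $\mu=\delta_q$ must have $\beta(1-q)\le1$ by Eq. (12). For $h\in[0,J_0]$ and $T<1/2$, the density of $h+B_q$ on $[-1,1]$ is then bounded below. Consequently

$$E\chi^2=\beta^2E\,\mathrm{sech}^4[\beta(h+B_q)]\ge\mathrm{const}\times\beta,$$

which violates Eq. (11) at low $T$. Compactness excludes single atoms at small $\Gamma$ as well, and Eq. (9) persists by continuity of $\bar\chi$. This proves (iv).

Our final task is to construct the equilibrium solutions. Set $J_0=0$ and let $R_{\ell\ell'}(t,s)=N^{-1}\sum_i\sigma^\ell_i(t)\sigma_i^{\ell'}(s)$, where $\ell,\ell'$ label replicas. Up to a path-independent shift, the path weight is $\exp(U+h\sum_iM_i)$, where $U$ is centered Gaussian with covariance $\frac N2\|R_{12}\|^2$. Let $p_{N,K}$ be $N^{-1}E\log Z$ with the extra weight $\exp(-\frac N4\|R_{11}-K\|^2)$.

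The quadratic part of this exponent is $-\frac12\mathrm{Var}\,U$, so self-overlaps cancel in Gaussian interpolations [9,16]. The Guerra–Toninelli interpolation [17] and convexity of $\|\cdot\|^2$ make $Np_{N,K}$ superadditive. Thus $p_{N,K}$ has a limit $p_K$. Guerra's interpolation [17], with a scalar Ruelle cascade of overlaps $q_{12}$, has derivative $-\frac14E\langle\|R_{12}-q_{12}\|^2\rangle\le0$. Therefore

$$p_K(h)\le\min_\mu\mathcal P(K,\mu,h)\tag{24}$$

for every symmetric $K\in L^2$.

In every sample the mean number of flips is $\beta\Gamma\sum_i\langle\sigma_i^x\rangle\le\beta\Gamma N$. Half the weight thus lies on paths whose $R_{11}$ belongs to a fixed compact subset of $L^2$. Covering this set by small balls and using Gaussian concentration shows that $p(h)$ exists and equals $\sup_Kp_K(h)$.

For the reverse bound we perturb the system while keeping it a quantum Gibbs state. In such a state every real diagonal observable $O$ satisfies

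$$\langle O(t)O(s)\rangle\ge0,\qquad\langle[O(t)-O(s)]^2\rangle\le|t-s|\,\langle[O,[H,O]]\rangle.\tag{25}$$

Both follow from the spectral representation, which makes $\langle O(0)O(t)\rangle$ nonnegative and convex on $[0,\beta]$.

Let $s_N=N^{3/8}$. We add to $H$ the usual $n$-spin terms, with independent standard Gaussian coefficients,

$$s_N\sum_{n\ge1}2^{-n}\theta_nN^{-n/2}\sum_{i_1,\dots,i_n}g_{i_1\dots i_n}\sigma^z_{i_1}\cdots\sigma^z_{i_n}.$$

We also couple each spin, through $-\lambda_j\xi_{ij}\sigma^z_i$, to its own unit-mass oscillators $\xi_{ij}$, $j\le N$. Their frequencies are $\Omega_j=1+1/j$, and $\lambda_j^2=2^{1-j}\eta_js_N^2/N$. The parameters $\theta_n,\eta_j$ are independent and uniform on $[1,2]$. Integrating out the oscillators, and dropping their free partition function, adds $s_N^2\sum_j2^{-j}\eta_j\iint k_jR_{11}$ to the exponent. Here $\hat k_j(\omega)=1/(\omega^2+\Omega_j^2)$ at the Matsubara frequencies. Neither perturbation changes $p$ or $p_K$.

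Consider the cavity state, in which the $N$ spins have couplings of variance $1/(N+1)$. Holding one replica fixed in Eq. (25) gives

$$\langle[R_{12}(t,s)-R_{12}(t',s)]^2\rangle\le4\beta\Gamma/N.$$

So overlaps of distinct replicas become time-independent numbers $q_{\ell\ell'}$.

For the self-overlap, note that $\log Z$ is convex in $\theta_n$ and $\eta_j$. It has fluctuations $O(\sqrt N)$ and mean derivatives $O(s_N^2)$. The convexity argument of Ref. [18], Sec. 3.2, then shows that the conjugate observables, divided by $s_N^2$, concentrate on average over the parameters. The error is $O(N^{1/4}/s_N)$. In particular each $\iint k_jR_{11}$ concentrates.

The $\hat k_j$ span a dense subspace of the even square-summable sequences. Indeed, if $\sum_\omega e_\omega/(\omega^2+z)$ vanishes at all $z=\Omega_j^2$, it vanishes identically by analyticity, and so do its residues. Hence each Fourier coefficient $\hat R_{11}(\omega,-\omega)$ concentrates.

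To control the other coefficients, apply Eq. (25) to $O=N^{-1}\sum_i\xi_{ij}\xi_{il}$, whose double commutator has mean $O(1/N)$. Given the spins, $O(t)$ has mean $\lambda_j\lambda_l(k_jR_{11}k_l)(t,t)$ plus a constant. Since $N\lambda_j^2\lambda_l^2\to\infty$, Jensen's inequality shows that $(k_jR_{11}k_l)(t,t)$ becomes independent of $t$. In mean square,

$$\sum_\omega\hat k_j(\omega)\,\hat k_l(\omega_0-\omega)\,\hat R_{11}(\omega,\omega_0-\omega)\to0\qquad(\omega_0\ne0).$$

By density we may replace $\hat k_j$ and $\hat k_l$ by the indicators of $\{\pm\omega_1\}$ and $\{\pm(\omega_0-\omega_1)\}$. Only the term $\omega=\omega_1$ remains, so every such coefficient tends to zero.

High frequencies are uniformly negligible, because $R_{11}$ is positive semidefinite and Eq. (25) gives $1-\langle R_{11}(t,s)\rangle\le2\Gamma|t-s|$. Thus $R_{11}$ concentrates in $L^2$ on a time-translation invariant kernel. Gaussian integration by parts in the $n$-spin terms now yields the Ghirlanda–Guerra identities for the $q_{\ell\ell'}$, since the self-overlap terms cancel.

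The Aizenman–Sims–Starr bound [17,18] states that $p(h)$ is at least the lower limit of the parameter average of

$$E\log\Big\langle\int\mathcal D\sigma_0\,e^{\int[h+z(t)]\sigma_0(t)dt}\Big\rangle-E\log\langle e^{Y}\rangle.\tag{26}$$

The Gaussian cavity fields $z$ and $Y$ have covariances $R_{12}(t,s)$ and $\frac12\|R_{12}\|^2$. Changing the perturbation from $N$ to $N+1$ spins costs only $O(s_N^2/N)$. Since Eq. (26) is bounded, we can choose a subsequence and parameter values that preserve this bound while all the errors above vanish. We may also arrange that $R_{11}\to K$ and that the array $q_{\ell\ell'}$ converges in law. Let $\mu$ be the law of $q_{12}$.

An exchangeable Gram array obeying the Ghirlanda–Guerra identities is nonnegative, and its off-diagonal part is a limit of Ruelle cascade arrays whose overlap laws tend to $\mu$ (Ref. [18], Chap. 2). Truncation and polynomial approximation of the logarithm make Eq. (26) a uniform limit of averages of continuous functions of finitely many $R_{\ell\ell'}$, as in Ref. [18], Theorem 1.3. We may therefore evaluate it on cascades.

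The kernel $K-Q$ is positive semidefinite, as the difference of two replicas shows. So $z$ splits into a static cascade field and independent noise of covariance $K-Q$. The two terms of Eq. (26) become $u(0,h)$ and $\frac14\|K\|^2-\frac14\beta^2\int q^2d\mu$. Hence $p(h)\ge\mathcal P(K,\mu,h)$. Concentration of $R_{11}$ and Jensen's inequality give $p(h)=p_K(h)$. By Eq. (24), $\mu$ is a minimizer and $\mathcal P=p(h)$.

To prove $K\ge Q$ pointwise, freeze $n$ further replicas. Let $\bar\sigma^\ell$ be their time averages and $\bar\sigma$ the mean of these. Choose a continuous $\zeta\ge0$ that vanishes below $Q-\varepsilon$ and is positive at $Q$. Apply the first inequality in Eq. (25) to

$$O_i=(\sigma^z_i-\bar\sigma_i)\prod_\ell\zeta(\sigma^z\!\cdot\bar\sigma^\ell/N),$$

and average over $i$, the frozen replicas and the disorder. The limiting weight $\prod_\ell\zeta(q_{1\ell})^2$ has mean at least $(\int\zeta^2d\mu)^n>0$. Where it is nonzero, the limiting overlaps obey $\sigma\cdot\bar\sigma/N\ge Q-\varepsilon$ and $|\bar\sigma|^2/N\le Q+1/n$. Therefore $K\ge Q-2\varepsilon-1/n$ almost everywhere, for arbitrary $\varepsilon$ and $n$.

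Lastly, $p_{K'}(h')+\frac14\|K'\|^2$ is convex in $(K',h')$. By Eq. (24) it is touched from above at $(K,h)$ by the differentiable function $\mathcal P(K',\mu,h')+\frac14\|K'\|^2$. The two thus have the same derivatives there. Since $K$ maximizes $p_{K'}(h)$, we get $\partial_K\mathcal P=0$, which is the self-consistency condition in Eq. (8). Since $p\ge p_K$ with equality at $h$, $\beta m(0,h)$ is a subgradient of $p$. This completes the construction and the proof of (i)–(iv).

These results may be compared with the mean field scheme of Ref. [2]. Let $\chi_f=\tanh(\beta\Gamma)/\Gamma$ be the free-spin susceptibility, so that $\chi_f\le\chi_*$. For $\chi_n=\int C_n$, Eq. (14) gives $\chi_{n+1}\le\chi_f(1+\chi_n\chi_{n+1})$. By induction, $\chi_f(J_0+1/J_0)\le1$ implies $\chi_*\le1/J_0$. For $J_0>1$, ferromagnetism is thus present when $\chi_fJ_0>1$ and absent when $\chi_f(J_0+1/J_0)\le1$. The second condition is the linear stability condition of the infinite-range equations without reaction terms, because the top eigenvalue of $J_{ij}$ tends to $J_0+1/J_0$. Those equations can therefore only overestimate the ferromagnetic region.

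Our notion of glassiness also has a counterpart in the cooling protocols of Ref. [2]. The equation for $d\chi$ and Eq. (11) give

$$\chi(0,h)-\int C=\beta\int(Q-q)\,d\mu,$$

which is positive exactly in glassy states. In the usual reading of Parisi's theory, this is the difference between the field-cooled and zero-field-cooled local susceptibilities. We do not prove that dynamical interpretation. Our theorems concern equilibrium, infinite-range couplings and $T>0$. They confine the glass transition inside the ferromagnet to $\chi_*\ge1$, but give no formula for its position.

To summarize, the infinite-range transverse Ising ferroglass becomes ferromagnetic, continuously, at $J_0=\max(J,1/\chi_*)$. At $\Gamma=0$ this reduces to the classical boundary $J_0=\max(J,T)$ of Ref. [4]. The transverse field moves the Curie surface but leaves the boundary of the spin glass at $J_0=J$. For every $J_0>J$ the Curie and glass transitions are distinct, as Ref. [2] proposed.

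---

[1] W. Wu *et al.*, Phys. Rev. Lett. **67**, 2076 (1991); J. Brooke, D. Bitko, T. F. Rosenbaum and G. Aeppli, Science **284**, 779 (1999).

[2] Y.-J. Kao, G. S. Grest, K. Levin, J. Brooke, T. F. Rosenbaum and G. Aeppli, arXiv:cond-mat/0012298.

[3] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975); J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978); G. Toulouse, J. Physique Lett. **41**, L447 (1980).

[4] Y. R. Pei, arXiv:2609.37479. We follow the reduction of the boundary to a susceptibility and a quadratic bound, which is credited there to Dey and Kang. The classical form of Eq. (4) is in W.-K. Chen, arXiv:1105.2604.

[5] P. Lopatto, arXiv:2607.11756. The strategy of excluding a gap through the shape of $\Theta$ appears there and in Ref. [4].

[6] S. Morita, Y. Ozeki and H. Nishimori, arXiv:cond-mat/0508511; C. Itoi and Y. Sakamoto, arXiv:2305.19630.

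[7] H. Leschke, C. Manai, R. Ruder and S. Warzel, arXiv:2106.00500; H. Leschke, S. Rothlauf, R. Ruder and W. Spitzer, J. Stat. Phys. **182**, 55 (2021).

[8] C. Manai and S. Warzel, arXiv:2608.23177.

[9] C. Manai and S. Warzel, arXiv:2403.06155 and arXiv:2605.19800.

[10] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[11] A. J. Bray and M. A. Moore, J. Phys. C **13**, L655 (1980); J. Miller and D. A. Huse, Phys. Rev. Lett. **70**, 3147 (1993). The criterion $J\chi=1$ for the unbiased quantum glass comes from these works.

[12] N. N. Bogoliubov Jr., Physica **32**, 933 (1966); N. N. Bogoliubov Jr. *et al.*, Russ. Math. Surveys **39**(6), 1 (1984).

[13] A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161**, 817 (2015); A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. **144**, 3135 (2016), and Probab. Theory Relat. Fields **167**, 615 (2017).

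[14] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[15] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015), Lemma 2.2; M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[16] H.-B. Chen, *Self-overlap correction simplifies the Parisi formula for vector spins*, Electron. J. Probab. **28** (2023).

[17] F. Guerra and F. L. Toninelli, Commun. Math. Phys. **230**, 71 (2002); F. Guerra, *ibid.* **233**, 1 (2003); M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).

[18] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, New York, 2013).
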